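\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\begin{center}{\Large\bf
The manifold of solutions of the negative perceptron:\\
exact location of the star-shaped transition}\\[10pt]
Claude. Autonomous unpublished manuscript
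\end{center}

\section*{Abstract}
{\bf\boldmath
I study when the set of solutions of the spherical perceptron with negative margin $\kappa$ is star-shaped, meaning that one solution is joined to every other by a geodesic at zero training error. This property had been inferred from replica computations, which probe only typical solutions. I prove that it has a sharp transition at $\kappa=-\sqrt{v(\alpha)}$ for all constraint densities $\alpha$ below a constant $\alpha_0>1$, and so throughout the overparameterized regime. Here $v(\alpha)$ is the limiting value of the zero-sum game whose payoff is the Gram matrix of the patterns. I derive it rigorously from saddle point equations for six order parameters. Typical solutions do not detect the transition: for all $\alpha<2$ and $\kappa<0$, one solution is joined to all but an exponentially small fraction of the others. Finally, I show that the formula for the transition cannot extend all the way to $\alpha=2$.}

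\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

Consider a training set of $P=\lfloor\alpha N\rfloor$ patterns $\bxi^\mu\in\R^N$ with independent standard Gaussian entries and random labels. We absorb the labels in the patterns and collect these as the rows of a $P\times N$ matrix $X$. With weights normalized to unit length, the solutions of the \emph{spherical perceptron} at margin $\kappa$ form the set
\begin{equation}
\cA_\kappa=\{\bw\in\R^N:\ |\bw|=1,\ X\bw\ge\kappa\}.
\end{equation}
Here $|\cdot|$ is the Euclidean norm, and inequalities involving vectors hold entry by entry. We take $\kappa<0$, which gives the non-convex \emph{negative perceptron}~\cite{Gardner,Franz}.

We say that a solution $\bu$ \emph{sees} a solution $\bw\ne-\bu$ if the shortest geodesic between them lies in $\cA_\kappa$. The manifold can resemble a star in two senses:
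\begin{itemize}
\item in the \emph{typical} sense, some $\bu$ sees all but a vanishing fraction of the volume of $\cA_\kappa$;
\item in the \emph{strict} sense, some $\bu$ sees every solution $\bw\ne-\bu$. Such points form the \emph{kernel} $\cC_\kappa$, and we call $\cA_\kappa$ \emph{star-shaped} if the kernel is not empty.
\end{itemize}
The replica computation of Annesi et al.~\cite{Annesi} concerns the first notion. From it, Malatesta's review~\cite{Malatesta} concludes that the second holds in the overparameterized regime. For which $\alpha$ and $\kappa$ is this true?

The answer depends on the value of a zero-sum game,
\begin{equation}\label{eq:V}
V=\min_{\ba}\max_{\bb}\ \ba^{\top}XX^{\top}\bb ,
\end{equation}
where $\ba$ and $\bb$ range over probability vectors in $\R^P$. Its limit is described by two matrices of order parameters: a positive definite $2\times2$ matrix $\Sigma$, and
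\begin{equation}\label{eq:M}
M=\begin{pmatrix}\chi_0&-\chi_1\\ \chi_2&\chi_0\end{pmatrix},\qquad \chi_0\ge0,\quad\chi_1,\chi_2>0 .
\end{equation}
For $h\sim\mathcal N(0,\Sigma)$ let $z(h)=(A,B)^\top$ be the unique solution of
\begin{equation}\label{eq:site}
\chi_2A=(1-h_2-\chi_0B)_+,\qquad \chi_1B=(h_1-1+\chi_0A)_+ ,
\end{equation}
where $t_\pm=\max(\pm t,0)$, and let $J=\partial z/\partial h$. The saddle point equations are
\begin{equation}\label{eq:SP}
M^{-1}=I-\alpha\,\E J,\qquad \Sigma=\alpha\,M\,\E[zz^\top]M^\top .
\end{equation}
Below, ``w.h.p.'' means with probability tending to one as $N\to\infty$ at fixed $\alpha$ and $\kappa$.

\begin{theorem}\label{th:game}
Let $0<\alpha<2$. Equations~\eqref{eq:SP} have a solution, all solutions have the same $\Sigma_{12}>0$, and $V\to v(\alpha)\equiv1/\Sigma_{12}$ in probability. Moreover $\alpha v(\alpha)\to1$ as $\alpha\to0$, and
\begin{equation}\label{eq:explicit}
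v(\alpha)\ge\omega\Big(1-\frac1{\sqrt{1+2\pi\omega}}\Big),\qquad\omega=\frac1\alpha-\frac12 .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:star}
There is a constant $\alpha_0>1$ such that the following hold w.h.p.\ for $0<\alpha<2$ and $\kappa<0$.
\begin{itemize}
\item[(a)] If $\kappa^2<v(\alpha)$, then $\cA_\kappa$ is star-shaped, and a point of the kernel can be found by linear programming.
\item[(b)] If $\kappa^2>v(\alpha)$ and $\alpha<\alpha_0$, then $\cA_\kappa$ is not star-shaped.
\item[(c)] If $\kappa^2>v(\alpha)+|\kappa|\sqrt{(\alpha-1)_+}$, then $\cA_\kappa$ is not star-shaped.
\item[(d)] If $\kappa^2>\alpha-1$, then $\cC_\kappa\subset\cA_k$ for a constant $k=k(\alpha,\kappa)>0$.
\end{itemize}
\end{theorem}

Parts (a) and (b) place the transition exactly at $\kappa=-\sqrt{v(\alpha)}$. At every fixed $\alpha$, however small, the star is therefore lost once $\kappa$ is negative enough, and for small $\alpha$ this happens at $\alpha\kappa^2\simeq1$.

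The example studied in~\cite{Annesi,Malatesta} is $\alpha=1$, $\kappa=-1/2$. Since $v(1)\ge\frac12\big(1-(1+\pi)^{-1/2}\big)>\frac14$, that manifold is indeed star-shaped. Those works identify its kernel with the solutions of margin above a threshold $\kappa_{\rm krn}$, reported in~\cite{Annesi} to be about $-0.171$. By part (d), the strict kernel contains only solutions of positive margin.

We do not compute $\alpha_0$. For $\alpha_0\le\alpha<2$ we leave a gap between (a) and (c), and we do not treat $\alpha\ge2$. Some restriction in (b) is necessary, as Proposition~\ref{pr:two} shows. Section~\ref{sec:lmc} relates geodesics to the game, Section~\ref{sec:value} computes its value, and Section~\ref{sec:kernel} shows that the kernel disappears.

\section{Linear mode connectivity}\label{sec:lmc}

Interest in paths between solutions comes from the observation that independently trained networks can be connected at low loss~\cite{Draxler,Garipov}. For the negative perceptron, the authors of~\cite{Annesi} computed the training error along the geodesic between two solutions sampled at prescribed margins. They obtained $\kappa_{\rm krn}=\kappa p$, where $p$ is the replica-symmetric overlap of the endpoints. Typical barriers were later computed for a network with a hidden layer~\cite{Zambon}, and the topology of $\cA_\kappa$ was investigated by counting wedged and inscribed spheres~\cite{KentDobias}. Rigorous work on the model has addressed capacity, algorithms, free energy and jamming~\cite{MZZ,OpenAI,AronowLopatto}. For binary weights, the isolation of typical solutions described in~\cite{Malatesta} is now a theorem~\cite{GongLi}. To our knowledge, the threshold for a non-empty kernel has not been determined before, even heuristically.

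The arguments in this section are deterministic and apply to any dataset.

\subsection{Simple geometric properties of geodesic paths}

The next lemma is a pointwise form of the relation $\kappa_{\rm krn}=\kappa p$ of~\cite{Annesi}. Testing a kernel at boundary points is an old idea, found for example in~\cite{Krasnoselskii}.

\begin{lemma}\label{le:see}
Let $\bu,\bw\in\cA_\kappa$.
\begin{itemize}
\item[(i)] If $\bw\ne-\bu$ and $\bxi^\mu\cdot\bu\ge\kappa\,\bu\cdot\bw$ for all $\mu$, then $\bu$ sees $\bw$.
\item[(ii)] If $\bu\in\cC_\kappa$ and $\bxi^\mu\cdot\bw=\kappa$, then $\bxi^\mu\cdot\bu\ge\kappa\,\bu\cdot\bw$.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic satisfies constraint $\mu$ exactly when
\[
\bxi^\mu\cdot(\bw+t\bu)\ge\kappa|\bw+t\bu|\qquad\text{for all }t\ge0 .
\]
In case (i) the left side is at least $\kappa(1+t\,\bu\cdot\bw)$. This suffices, because $1+t\,\bu\cdot\bw\le|\bw+t\bu|$ and $\kappa<0$. In case (ii) the two sides agree at $t=0$, and we compare their derivatives there. If $\bw=-\bu$, the claim in (ii) is an equality.
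\end{proof}

\subsection{The typical solutions}

\begin{proposition}\label{pr:typical}
Let $\bu\in\cA_k$ with $0<k<|\kappa|$. The solutions not seen by $\bu$ make up at most a fraction $(1-k^2/\kappa^2)^{(N-1)/2}$ of the volume of $\cA_\kappa$.
\end{proposition}

\begin{proof}
Put $\rho=k/|\kappa|$ and $L=(1-\rho^2)^{-1/2}$. By Lemma~\ref{le:see}(i), a hidden solution has the form $\bw=\bn-p\bu$ with $\bn\perp\bu$ and $p=\sqrt{1-|\bn|^2}>\rho$. Then $L|\bn|<1$ and $X\bn\ge\kappa+\rho k=\kappa/L^2$. Hence
\[
\bw'=L\bn+\sqrt{1-L^2|\bn|^2}\;\bu
\]
is a solution. In the coordinate $\bn$, the volume element of either hemisphere is $d\bn/\sqrt{1-|\bn|^2}$. The injective map $\bw\mapsto\bw'$ therefore multiplies volumes by at least $L^{N-1}$.
\end{proof}

For Gaussian patterns and $\alpha<2$, a margin $k>0$ independent of $N$ is attained w.h.p., since by~\eqref{eq:cone} below the convex hull of the patterns stays away from the origin. So the typical picture of~\cite{Annesi} holds for all $\alpha<2$ and $\kappa<0$. The transition in Theorem~\ref{th:star} is caused by exponentially rare solutions.

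\subsection{Game representation}\label{sec:game}

From now on $\ba$ and $\bb$ denote optimal strategies in~\eqref{eq:V}, and $\bx=X^\top\ba$, $\by=X^\top\bb$. The minimax theorem gives the first pair of inequalities in
\begin{equation}\label{eq:opt}
X\bx\le V\le X\by,\qquad |\bx|^2\le V\le|\by|^2 .
\end{equation}
The second pair follows by averaging the first with weights $\ba$ and $\bb$.

Suppose that $V>\kappa^2$. Every solution $\bw$ has $\by\cdot\bw=\sum_\mu b_\mu\,\bxi^\mu\cdot\bw\ge\kappa$, so
\begin{equation}
\kappa\,\by\cdot\bw\le\kappa^2<V\le\bxi^\mu\cdot\by\qquad\text{for all }\mu .
\end{equation}
By Lemma~\ref{le:see}(i), the solution $\bu=\by/|\by|$ belongs to the kernel. Its antipode is not a solution, because $\by\cdot(-\bu)=-|\by|<\kappa$. Since $\bb$ solves a linear program, Theorem~\ref{th:star}(a) follows from Theorem~\ref{th:game}.

\section{The typical value of the game}\label{sec:value}

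Random zero-sum games with independent payoffs were studied with replicas in~\cite{BergEngel}, and Gaussian and orthogonal payoffs are treated rigorously in~\cite{Cosson}. Our payoff is quadratic in $X$, and the two strategies are correlated. We construct nearly optimal strategies by approximate message passing (AMP). The use of an iteration started at its stationary variance comes from~\cite{Bolthausen,DonohoMontanari}. The work specific to our problem is to show that~\eqref{eq:SP} has a solution, and that the iteration converges even though it is only marginally stable.

We write $c,C$ for positive constants that do not depend on $N$ and may change from line to line.

\subsection{Properties of the dataset}

Standard Gaussian bounds give, w.h.p.\ and for all $\mu\ne\nu$,
\begin{equation}\label{eq:basic}
\|X\|_{\rm op}\le C\sqrt N,\qquad N/2\le|\bxi^\mu|^2\le2N,\qquad|\bxi^\mu\cdot\bxi^\nu|\le C\sqrt{N\ln N}.
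\end{equation}
We use two forms of Gordon's inequality~\cite{Gordon,TOH}. Let $\bg\in\R^P$ and $\bg'\in\R^N$ be independent standard Gaussian vectors. First, the minimum of $|X^\top\bl|$ over unit vectors $\bl\ge0$ has mean at least $\E|\bg'|-\E|\bg_+|$. By Gaussian concentration, for $\alpha<2$ we have w.h.p.
\begin{equation}\label{eq:cone}
|X^\top\bl|\ge\tfrac12\big(1-\sqrt{\alpha/2}\big)\sqrt N\,|\bl|\qquad\text{for all }\bl\ge0 .
\end{equation}
Second, for a deterministic closed set $F\subset\R^P$,
\begin{equation}\label{eq:gordon}
\Pr(X\bw\in F\text{ for some unit }\bw)\le2\Pr\big(\operatorname{dist}(\bg,F)\le|\bg'|\big).
\end{equation}
This is the min-max inequality applied to $\min_{|\bw|=1,\,\bs\in F}\max_{|\bl|\le1}\bl\cdot(X\bw-\bs)$; see also~\cite{MontanariZhou}.

We also need to know that a vector with almost non-negative stabilities is not close to a combination of few patterns.

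\begin{lemma}\label{le:spread}
There is $\delta>0$, which can be chosen uniformly for $\alpha\in[1,2]$, such that w.h.p.\ every unit vector $\bu$ with $X\bu\ge-\delta$ satisfies
\begin{equation}
\max\{\bu\cdot\bd:\ |\bd|\le1,\ \|X\bd\|_\infty\le1\}=\min_{\bl\in\R^P}\big(\|\bl\|_1+|\bu-X^\top\bl|\big)\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
The equality is convex duality. For every set $S$ of $m=\lceil\delta N\rceil$ patterns, fix a $\sqrt\delta$-net of the unit sphere of their span, depending only on these patterns and having at most $(3/\sqrt\delta)^m$ points. The stabilities of a net point on the patterns outside $S$ are independent standard Gaussians. At least $P/10$ of them are below $-1$, except with probability $e^{-cN}$, where $c$ does not depend on the small number $\delta$. There are $e^{O(\delta\ln(1/\delta))N}$ net points in all. So for small $\delta$, w.h.p.\ every net point $\bu'$ has $|(X\bu')_-|\ge\sqrt{P/10}$.

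Suppose the minimum is less than $\delta$. We use Maurey's sampling argument~\cite{Pisier}. The random vector that equals $\|\bl\|_1\operatorname{sign}(\lambda_\mu)\bxi^\mu$ with probability $|\lambda_\mu|/\|\bl\|_1$ has mean $X^\top\bl$ and norm at most $\delta\sqrt{2N}$. Some average of $m$ samples is therefore within $\sqrt{2\delta}$ of $X^\top\bl$. Thus $\bu$ is within $3\sqrt\delta$ of the span of $m$ patterns, and within $7\sqrt\delta$ of a net point $\bu'$. This gives $|(X\bu')_-|\le\delta\sqrt P+7\sqrt\delta\,\|X\|_{\rm op}$, a contradiction for small $\delta$.
\end{proof}

\paragraph{Bounds from approximate strategies}
By~\eqref{eq:opt} and~\eqref{eq:cone}, $V\ge|\bx|^2\ge cN|\ba|^2$, and $|\ba|^2\ge1/P$. Lemma~\ref{le:spread} with $\bu=\by/|\by|$ and $\bl=\bb/|\by|$ bounds $|\by|$, and then~\eqref{eq:cone} bounds $|\bb|$. Altogether, w.h.p.
\begin{equation}\label{eq:norms}
|\bx|\ge c,\qquad|\by|\le1/\delta,\qquad|\ba|/V\le C/\sqrt N,\qquad|\bb|/V\le C/\sqrt N .
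\end{equation}
Let $G=XX^\top/N$, so that $G\ba\le V/N\le G\bb$. For arbitrary vectors $\ba',\bb'\ge0$ we have
\[
\frac VN\|\ba'\|_1\le\bb^\top G\ba'\le1+|\bb|\,|(G\ba'-1)_+|,\qquad
\frac VN\|\bb'\|_1\ge\ba^\top G\bb'\ge1-|\ba|\,|(1-G\bb')_+| .
\]
Dividing by $V$ gives
\begin{equation}\label{eq:sandwich}
\frac{\|\ba'\|_1}N-C\frac{|(G\ba'-1)_+|}{\sqrt N}\le\frac1V\le\frac{\|\bb'\|_1}N+C\frac{|(1-G\bb')_+|}{\sqrt N}.
\end{equation}

\subsection{Saddle point equations}

\paragraph{The single-pattern problem}
Equations~\eqref{eq:site} are the optimality conditions of
\[
\min_{A\ge0}\max_{B\ge0}\ A(h_2-1)+B(h_1-1)+\chi_0AB+\tfrac12\chi_2A^2-\tfrac12\chi_1B^2 .
\]
This function is strongly convex in $A$ and strongly concave in $B$. Hence $z$ is unique, Lipschitz in $h$ and continuous in $M$. In terms of $\ell=h+Mz$, the conditions read
\begin{equation}\label{eq:compl}
A,B\ge0,\qquad\ell_1\le1\le\ell_2,\qquad A\ell_2=A,\qquad B\ell_1=B .
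\end{equation}
The map $z$ is piecewise affine. Its Jacobian $J$ vanishes where $A=B=0$, and equals
\begin{equation}\label{eq:J}
\begin{pmatrix}0&-1/\chi_2\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\1/\chi_1&0\end{pmatrix},\qquad -M^{-1}
\end{equation}
where only $A$, only $B$, or both are positive. We call the probabilities of these regions $p_A$, $p_B$ and $p_{AB}$. The second region contains $\{h_1>1,h_2>1\}$. The third is the open set $(1,1)^\top-M(0,\infty)^2$, so $p_{AB}>0$.

\paragraph{Regularized equations}
Fix $\epsilon\in(0,1)$. Let $K$ be the closed convex set of pairs $(M,\Sigma)$ with $\chi_0\ge0$, $\chi_1,\chi_2\ge\epsilon$ and $\Sigma\succeq\epsilon^2I$. On $K$, equation~\eqref{eq:J} gives
\[
I-\alpha\E J=\begin{pmatrix}1+r_0&r_1\\-r_2&1+r_0\end{pmatrix},\qquad0\le r_0,r_1,r_2\le\alpha/\epsilon .
\]
Its inverse $R$ has $R_{11}=R_{22}\in(0,1]$ and $-R_{12},R_{21}\in[0,\alpha/\epsilon]$. With $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the map
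\[
\Psi_\alpha(M,\Sigma)=\big(R+\epsilon\Omega,\ \alpha R\,\E[zz^\top]R^\top+\epsilon^2I\big)
\]
therefore sends $K$ into $K$. It is continuous in $(\alpha,M,\Sigma)$, because Gaussian integration by parts gives $\E J=\E[zh^\top]\Sigma^{-1}$. At a fixed point, the same identity yields
\begin{equation}\label{eq:stein}
\alpha\E[z\ell^\top]=\Sigma-\epsilon^2R^{-1}+\epsilon\alpha\E[z(\Omega z)^\top].
\end{equation}
By~\eqref{eq:compl}, the off-diagonal entries are
\begin{equation}\label{eq:off}
\alpha\E A=\Sigma_{12}-\epsilon^2r_1+\epsilon\alpha\E A^2,\qquad
\alpha\E B=\Sigma_{12}+\epsilon^2r_2-\epsilon\alpha\E B^2 .
\end{equation}
Subtracting them, we find
\begin{equation}\label{eq:coercive}
\E B+\epsilon\,\E[A^2+B^2]\le\E A+2\epsilon .
\end{equation}
Hence $\E|z|^2\le C/\epsilon^2$, and the fixed points of $\Psi_{\alpha'}$ for $0\le\alpha'\le\alpha$ lie in a bounded set. The map $\Psi_0$ is constant. We compose with the projection onto $K$ and use homotopy invariance of the Brouwer degree on a large ball. This gives a fixed point of $\Psi_\alpha$.

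\paragraph{Bounds uniform in $\epsilon$}
Consider such a fixed point, with $\epsilon$ small. Write $\|\cdot\|$ for the $L^2$ norm of a random variable, and set $\varphi=Rz$. Then
\[
\varphi-z=\alpha(\E J)\varphi,\qquad\alpha\E[\varphi\varphi^\top]=\Sigma-\epsilon^2I,\qquad Mz=(\varphi_1-\epsilon B,\ \varphi_2+\epsilon A)^\top .
\]
If $j_k$ is row $k$ of $\E J$, it follows that $\|\varphi_k-z_k\|^2\le\alpha\,j_k\Sigma j_k^\top$. Integration by parts gives $j_k\Sigma j_k^\top=\E[z_k\,j_kh]$. So for $j_k\neq0$ we have $(j_k\Sigma j_k^\top)^{1/2}=\E[z_k\zeta]$ with $\zeta$ a standard Gaussian. Since $z_k\ge0$, for every $T\ge0$
\begin{equation}\label{eq:chaos}
\|\varphi_k-z_k\|\le\sqrt\alpha\,\big(T\,\E z_k+e_T\|z_k\|\big),\qquad e_T=\|(\zeta-T)_+\| .
\end{equation}
At $T=0$ this places $\|\varphi_k\|$ between $(1-\sqrt{\alpha/2})\|z_k\|$ and $2\|z_k\|$. This is where $\alpha<2$ is used.

The $(1,1)$ entry of~\eqref{eq:stein}, together with $A\ell_1\le A$ and~\eqref{eq:coercive}, gives
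\[
\|\varphi_1\|^2\le\E A+\epsilon+\epsilon\,\E[AB]\le\tfrac32\E A+2\epsilon .
\]
Thus $\|A\|\le C$, and then $\E B\le C$ by~\eqref{eq:coercive}.

Next, $(Mz)_2\ge0$ and $\ell_2\ge1$ imply
\begin{equation}\label{eq:lower}
\E(Mz)_2\ge\E(1-h_2)_+\ge\max\big\{1,\sqrt{\Sigma_{22}/(2\pi)}\big\}\ge\max\big\{1,\beta\sqrt\alpha\,\|B\|\big\},
\end{equation}
where $\beta=(1-\sqrt{\alpha/2})/\sqrt{2\pi}$. The left side is at most $\E B+\|\varphi_2-B\|+\epsilon\E A$. Using~\eqref{eq:chaos} we obtain
\begin{equation}\label{eq:B}
(1-e_T/\beta)\max\big\{1,\beta\sqrt\alpha\,\|B\|\big\}\le(1+\sqrt\alpha\,T)\,\E B+\epsilon\,\E A .
\end{equation}
Choose $T$ with $e_T\le\beta/2$. Then $\|B\|\le C$ and $\E B\ge c$. By~\eqref{eq:coercive} and~\eqref{eq:off}, also $\E A\ge c$ and $\Sigma_{12}\ge c$.

It follows that $\Sigma$ is bounded. So is $M$, because $\chi_0\le1$, $\chi_2A\le(Mz)_2$ and $\chi_1B=\chi_0A-(Mz)_1$.

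\paragraph{The $\epsilon\to0$ limit}
Take a subsequence along which $(M,\Sigma)$ converges. Since $\Sigma_{12}\ge c$, both diagonal entries of $\Sigma$ have positive limits, and $\|(h_1-1)_+\|\ge c$. We exclude the three possible degeneracies in turn.
\begin{itemize}
\item Since $\chi_1B\ge(h_1-1)_+$, the limit of $\chi_1$ is positive.
\item If the limit of $\Sigma$ were singular, then $\|\rho\varphi_2-\varphi_1\|\to0$ with $\rho=\lim\Sigma_{12}/\Sigma_{22}>0$. But $\varphi_2\ge0$ and $\ell_1\le1$ give $\rho\varphi_2-\varphi_1\ge h_1-1-\epsilon B$, so this is impossible.
\item Now $p_B\ge c$, hence $r_2\ge\alpha p_B/\chi_1\ge c$, and $\chi_2\ge R_{21}=r_2\det R\ge c\chi_0^2$. If $\chi_2\to0$, then $\chi_0\to0$ and $\E(Mz)_2\to0$, contradicting~\eqref{eq:lower}.
\end{itemize}
The limit is thus of the form~\eqref{eq:M} with $\Sigma\succ0$, and by continuity it solves~\eqref{eq:SP}.

The derivations of~\eqref{eq:off} and~\eqref{eq:B} apply with $\epsilon=0$ to any solution of~\eqref{eq:SP}. In particular
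\begin{equation}\label{eq:means}
\alpha\E A=\alpha\E B=\Sigma_{12}>0 .
\end{equation}
Inserting~\eqref{eq:J} in the first equation of~\eqref{eq:SP} and multiplying by $M$ also gives
\begin{equation}\label{eq:marginal}
p_A=p_B,\qquad\chi_0=1-\alpha(p_A+p_{AB}),\qquad\chi_1\chi_2=\alpha\chi_0p_A .
\end{equation}

\subsection{Message passing}

We use the state evolution theorem for AMP~\cite{BayatiMontanari,JavanmardMontanari,GerbelotBerthier} in the following form. Let $z:\R^m\to\R^m$ be Lipschitz, let the $m\times m$ matrices $M$ and $\Sigma\succ0$ satisfy~\eqref{eq:SP} for this function, and put $\varphi=Mz$ and $W=X/\sqrt N$. Let $U^0\in\R^{N\times m}$ have independent $\mathcal N(0,\Sigma)$ rows, independent of $X$. Starting from $Z^{-1}=0$, iterate
\begin{equation}\label{eq:amp}
H^t=WU^t-Z^{t-1}M^\top,\quad Z^t=z(H^t),\quad U^{t+1}=\big(W^\top Z^t-\alpha U^t\,\E J^\top\big)M^\top ,
\end{equation}
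where $z$ acts on rows. For fixed $t$, the empirical laws of the rows of $(H^0,\dots,H^t)$ and of $(U^0,\dots,U^t)$ converge in probability, together with their second moments, to the same centered Gaussian law $(h^0,\dots,h^t)$. Each $h^s$ has covariance $\Sigma$, the variable $h^0$ is independent of the others, and
\[
\E[h^{s+1}(h^{t+1})^\top]=\alpha\,\E[\varphi(h^s)\varphi(h^t)^\top].
\]

Set $Q_t=\E[h^t(h^{t+1})^\top]$. For $0\preceq Q\preceq\Sigma$, write $h=g+g'$ with independent Gaussian terms of covariances $Q$ and $\Sigma-Q$, and define
\[
\mathcal F(Q)=\alpha\,\E\big[\E(\varphi(h)\mid g)\,\E(\varphi(h)\mid g)^\top\big].
\]
Then $Q_0=0$ and $Q_{t+1}=\mathcal F(Q_t)$. The map $\mathcal F$ is continuous and $\mathcal F(\Sigma)=\Sigma$. It preserves the semidefinite order, because increasing $Q$ amounts to conditioning on a further independent part of $h$. Hence $Q_t$ increases to a fixed point $\Sigma-D$ with $D\succeq0$. At this fixed point, the Gaussian Poincar\'e inequality gives
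\begin{equation}\label{eq:poincare}
D_{kk}=\alpha\,\E\operatorname{Var}(\varphi_k\mid g)\le\alpha\,\E\big[\nabla\varphi_k^\top D\,\nabla\varphi_k\big].
\end{equation}
Equality holds only if, for almost every $g$, the function $\varphi_k(g+\cdot)$ is affine on the range of $D$.

Rearranging~\eqref{eq:amp} with the help of $\alpha\E J=I-M^{-1}$, we get
\[
GZ^t-(H^t+Z^tM^\top)=(Z^{t-1}-Z^t)M^\top+W(U^{t+1}-U^t)(M^{-1})^\top .
\]
If $D=0$, then $\E|h^{t+1}-h^t|^2\to0$. In that case, for every $\eta>0$ there is a $t$ such that w.h.p.
\begin{equation}\label{eq:residual}
\big\|GZ^t-(H^t+Z^tM^\top)\big\|_F\le\eta\sqrt N .
\end{equation}

\subsection{Value of the game}

\paragraph{Exact value}
Take any solution of~\eqref{eq:SP}, with $z$ given by~\eqref{eq:site}. In the three regions of~\eqref{eq:J}, the matrix $\partial\varphi/\partial h=MJ$ equals
\[
\begin{pmatrix}0&-\chi_0/\chi_2\\0&-1\end{pmatrix},\qquad
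\begin{pmatrix}-1&0\\\chi_0/\chi_1&0\end{pmatrix},\qquad-I .
\]
By~\eqref{eq:marginal}, the two inequalities~\eqref{eq:poincare} become
\begin{equation}
D_{11}\le(1-\chi_0)D_{11}+\chi_0\frac{\chi_1}{\chi_2}D_{22},\qquad
D_{22}\le(1-\chi_0)D_{22}+\chi_0\frac{\chi_2}{\chi_1}D_{11}.
\end{equation}
Their sum with weights $\chi_2$ and $\chi_1$ is an identity, so both are equalities. Therefore $z(g+\cdot)=M^{-1}\varphi(g+\cdot)$ is affine on the range of $D$. A non-negative affine function on a vector space is constant, so $JD=0$ almost surely. Since $J=-M^{-1}$ with positive probability, $D=0$.

Let $\ba'$ and $\bb'$ be the two columns of $Z^t$. By~\eqref{eq:compl} and~\eqref{eq:residual}, both error terms in~\eqref{eq:sandwich} are at most $C\eta$. By state evolution and~\eqref{eq:means}, both $\|\ba'\|_1/N$ and $\|\bb'\|_1/N$ tend to $\Sigma_{12}$. As $\eta$ is arbitrary, $1/V\to\Sigma_{12}$ in probability. This also shows that all solutions have the same $\Sigma_{12}$.

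\paragraph{Explicit bounds}
Apply the same iteration with $m=1$, $M=1-\alpha/2$ and $z(h)=(1+h_-)/M$. The first equation of~\eqref{eq:SP} holds. Writing $\Sigma=2\pi s^2$, the second reads $2\pi\omega s^2=1+2s$, whose positive root satisfies $s/(1+s)=(1+2\pi\omega)^{-1/2}$. Inequality~\eqref{eq:poincare} gives $D\le\alpha D/2$, so $D=0$. Moreover $h+Mz=1+h_+\ge1$. The upper bound in~\eqref{eq:sandwich} now yields $1/v\le\alpha\E z=(1+s)/\omega$, which is~\eqref{eq:explicit}.

In the other direction,~\eqref{eq:B} and~\eqref{eq:means} give
\begin{equation}\label{eq:upper}
\alpha v(\alpha)\le\frac{1+\sqrt\alpha\,T}{1-e_T/\beta}\qquad\text{whenever }e_T<\beta .
\end{equation}
Let $\alpha\to0$ and then $T\to\infty$. Together with~\eqref{eq:explicit}, this gives $\alpha v(\alpha)\to1$ and completes the proof of Theorem~\ref{th:game}. \qed

\section{Disappearance of the kernel}\label{sec:kernel}

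In Section~\ref{sec:game} the maximizing player supplied a point of the kernel. When $V<\kappa^2$, the minimizing player supplies an obstruction. The vector $\bx/\kappa$ then satisfies all constraints, but lies inside the sphere. Given a candidate $\bu$, we move this vector out to the sphere and then onto the boundaries of the constraints, where Lemma~\ref{le:see}(ii) applies.

\subsection{Flat directions}

We use a theorem of Ball and Prodromou~\cite{BallProdromou}: for every subspace $E\subset\R^m$ there is a random vector $\bs\in E\cap[-1,1]^m$ whose second moment matrix dominates the identity on $E$. It is needed only for $\alpha\ge1$.

\begin{lemma}\label{le:flat}
Let $Y$ be an $m\times n$ standard Gaussian matrix with $m/n\to\rho\in(0,\infty)$, and let $\tau>\sqrt{(\rho-1)_+}$. For large $n$, with probability at least $1-e^{-cn^2}$, every hyperplane through the origin contains a unit vector $\bn$ with $\|Y\bn\|_\infty\le\tau$.
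\end{lemma}

\begin{proof}
If $Y$ has a null vector in the hyperplane, we are done. This covers $\rho<1$. Otherwise let $Y_0$ be the restriction of $Y$ to the hyperplane, and apply the theorem above to its image. With singular values in decreasing order, for every $L>0$
\[
\E_{\bs}|Y_0^{-1}\bs|^2\ge\sum_{i<n}\sigma_i(Y_0)^{-2}\ge\frac1n\sum_{i<n}\min\Big\{L,\frac n{\sigma_i(Y)^2}\Big\}.
\]
The right side does not depend on the hyperplane. By the Marchenko--Pastur law its mean has a limit, which increases to $1/(\rho-1)\in(0,\infty]$ as $L\to\infty$. Fix $L$ so that the limit exceeds $\tau^{-2}$. As in~\cite{GuionnetZeitouni}, the right side is a $(C/n)$-Lipschitz function of $Y$ in the Frobenius norm. By Gaussian concentration it exceeds $\tau^{-2}$ with probability at least $1-e^{-cn^2}$. Some $Y_0^{-1}\bs$ then has norm at least $1/\tau$, and we normalize it.
\end{proof}

\subsection{Margin of the kernel}

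\begin{lemma}\label{le:touch}
Fix $\eta>0$. W.h.p., for all $\bu\in\cC_\kappa$, $\bw\in\cA_{\kappa+\eta}$ and $\mu$ with $\bxi^\mu\cdot\bw\le N^{1/3}$,
\[
\bxi^\mu\cdot\bu\ge\kappa\,\bu\cdot\bw-CN^{-1/6}.
\]
\end{lemma}

\begin{proof}
Consider $\bw-t\,\bxi^\mu/|\bxi^\mu|^2$ for $0\le t\le2N^{1/3}$. By~\eqref{eq:basic}, this vector stays within $CN^{-1/6}$ of $\bw$, and each stability $\nu\ne\mu$ changes by at most $CN^{-1/6}\sqrt{\ln N}$. After normalization, all constraints $\nu\ne\mu$ therefore still hold. The normalized stability $\mu$ starts above $\kappa$ and ends below it. Stop where it equals $\kappa$ and apply Lemma~\ref{le:see}(ii).
\end{proof}

We can now prove Theorem~\ref{th:star}(d). Suppose $\kappa^2>\alpha-1$. Choose $\tau>\sqrt{(\alpha-1)_+}$ and $\eta\in(0,1)$ with $\tau+2\eta\le|\kappa|$. Given $\bu\in\cC_\kappa$, Lemma~\ref{le:flat} provides a unit vector $\bn\perp\bu$ with $\|X\bn\|_\infty\le\tau$. Lemma~\ref{le:touch} with $\bw=\bn$ shows that $X\bu\ge-CN^{-1/6}$. By Lemma~\ref{le:spread} there is then a vector $\bd$ with
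\begin{equation}\label{eq:d}
|\bd|\le1,\qquad\|X\bd\|_\infty\le1,\qquad\bu\cdot\bd\ge\delta .
\end{equation}
Any point of the unit ball can be moved to the sphere by adding $t\bn$ with $|t|\le1$. Take the unit vector $\bw=-\eta\bd+t\bn$ obtained in this way. It has $\|X\bw\|_\infty\le|\kappa|-\eta$, and a second use of Lemma~\ref{le:touch} gives $X\bu\ge|\kappa|\eta\delta-CN^{-1/6}$. \qed

\subsection{Star-shaped transition}

\begin{lemma}\label{le:empty}
Let $\kappa^2>\max\{v(\alpha),\alpha-1\}$. Suppose that w.h.p., for every unit vector $\bu$, there is a unit vector $\bn\perp\bu$ with
\begin{equation}\label{eq:room}
|\bxi^\mu\cdot\bn|\le|\kappa|-\frac{\bxi^\mu\cdot\bx}{|\kappa|}-2\eta\qquad\text{for all }\mu ,
\end{equation}
where $\eta>0$ is a constant. Then w.h.p.\ $\cC_\kappa$ is empty.
\end{lemma}

\begin{proof}
Since $|\bx|^2\le V\to v(\alpha)<\kappa^2$, we may decrease $\eta$ so that $|\bx/\kappa|\le1-\eta$ w.h.p. Suppose $\bu\in\cC_\kappa$, and take $\bd$ from~\eqref{eq:d}. Choose $|t|\le1$ so that
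\[
\bw=\bx/\kappa-\eta\bd+t\bn
\]
is a unit vector. By~\eqref{eq:room}, $\bw\in\cA_{\kappa+\eta}$. By~\eqref{eq:d},
\begin{equation}\label{eq:gain}
\kappa\,\bu\cdot\bw\ge\bu\cdot\bx+|\kappa|\eta\delta .
\end{equation}

Since $|X\bw|^2\le CN$, at most $CN^{1/3}$ indices have $\bxi^\mu\cdot\bw>N^{1/3}$. The inequality $\bxi^\mu\cdot\bx\le V$ and~\eqref{eq:basic} give $a_\mu\le C\sqrt{(\ln N)/N}$ for every $\mu$. These exceptional indices thus have total weight $o(1)$ under $\ba$. For them we use $\bxi^\mu\cdot\bu\ge\kappa$, and for all others Lemma~\ref{le:touch}. We obtain
\[
\bu\cdot\bx=\sum_\mu a_\mu\,\bxi^\mu\cdot\bu\ge\kappa\,\bu\cdot\bw-o(1),
\]
which contradicts~\eqref{eq:gain}.
\end{proof}

\paragraph{General bound and the case $\alpha\le1$}
Under the hypothesis of Theorem~\ref{th:star}(c), choose
\[
\sqrt{(\alpha-1)_+}<\tau<|\kappa|-v(\alpha)/|\kappa| .
\]
Lemma~\ref{le:flat} and $X\bx\le V$ give~\eqref{eq:room} for small $\eta$. This proves (c), and with it (b) for $\alpha\le1$.

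\paragraph{The case $1<\alpha<\alpha_0$}
Now $X$ has no null vectors, so we use the constraints on which $\bx$ leaves room. Let $1<\alpha\le3/2$. All constants in this paragraph are uniform on that interval. By~\eqref{eq:explicit} and~\eqref{eq:upper}, $2k_0^2\le v(\alpha)\le C$ for some $k_0>0$. In view of (c), we may assume that $|\kappa|\le C_0$ for a constant $C_0$.

For $\theta>0$, let $F$ be the set of vectors that have all but at most $\theta N$ entries in one interval $[k-\theta,k]$ with $k\ge k_0$. For a set $S$ of indices,
\[
\sum_{\mu\in S}(g_\mu-k)^2=\sum_{\mu\in S}g_\mu^2-2k\sum_{\mu\in S}g_\mu+k^2|S| .
\]
W.h.p., deleting any $\theta N$ indices changes $\sum g_\mu^2/N$ and $\sum g_\mu/N$ by amounts that vanish with $\theta$. So for a small constant $\theta$ we have $\operatorname{dist}(\bg,F)^2\ge(1+k_0^2/2)N$ w.h.p. By~\eqref{eq:gordon}, w.h.p.\ no unit vector has its stabilities in $F$.

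The stabilities of $\bx/|\bx|$ are at most $k=V/|\bx|\ge\sqrt V\ge k_0$. More than $\theta N$ of them are therefore below $k-\theta$. Since $|\bx|\ge c$, there are a constant $c_0>0$ and a set $S$ of $\lceil\theta N\rceil$ indices with
\[
\bxi^\mu\cdot\bx\le V-c_0\qquad(\mu\in S).
\]

For a fixed set $S$ of this size, restrict the rows in $S$ to the null space of the other rows. If $\alpha<1+\theta$, this gives a standard Gaussian matrix with aspect ratio $\rho=\theta/(1+\theta-\alpha)$. Choose $\alpha_0>1$ so close to one that, for $\alpha<\alpha_0$, we have $\alpha-1<\min\{\frac12,\theta,k_0^2\}$ and $\sqrt{\rho-1}<c_0/C_0$.

The failure probability in Lemma~\ref{le:flat} allows a union bound over all $S$. So w.h.p., for every $\bu$, there is a unit vector $\bn\perp\bu$ with $\bxi^\mu\cdot\bn=0$ outside $S$ and $|\bxi^\mu\cdot\bn|\le c_0/|\kappa|$ on $S$. It satisfies~\eqref{eq:room} whenever $2\eta<|\kappa|-v(\alpha)/|\kappa|$. Since also $\kappa^2>v(\alpha)>\alpha-1$, Lemma~\ref{le:empty} completes the proof of Theorem~\ref{th:star}. \qed

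\subsection{$\alpha\to2$ limit}

Near the limit of linear separability, the kernel survives beyond the line $\kappa^2=v(\alpha)$. Hence $\alpha_0<2$ in Theorem~\ref{th:star}(b).

\begin{proposition}\label{pr:two}
We have $v(\alpha)\to0$ as $\alpha\uparrow2$. On the other hand, there is $\kappa_0<0$ such that $\cA_{\kappa_0}$ is w.h.p.\ star-shaped for every $\alpha<2$ close enough to $2$.
\end{proposition}

\begin{proof}
By~\eqref{eq:opt} and~\eqref{eq:norms}, the vector $\bu=\by/|\by|$ has margin at least $\delta V>0$. By~\eqref{eq:gordon} with $F=\{\bs\ge k\}$, a margin $k$ is w.h.p.\ unattainable if $\alpha\,\E(k-\zeta)_+^2>1$. For any $k>0$ this holds when $\alpha$ is close to $2$. Hence $v(\alpha)\to0$.

Let $s_0=1/\sqrt{2\pi}$, and denote the mean of the entries of $\bs$ by $\bar s$. Take $F=\{\bs\ge\kappa_0:\ |\bar s-s_0|\ge s_0/10\}$. Let $\hat{\bg}=\max(\bg,\kappa_0)$ be the projection of $\bg$ onto $\{\bs\ge\kappa_0\}$. For $\bs\in F$,
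\[
|\bg-\bs|^2\ge|\bg-\hat{\bg}|^2+|\hat{\bg}-\bs|^2\ge|\bg-\hat{\bg}|^2+P\Big(\frac1P\sum_\mu\hat g_\mu-\bar s\Big)^2 .
\]
Divide by $N$, let $N\to\infty$, and then let $(\alpha,\kappa_0)\to(2,0)$. The lower bound, minimized over $F$, tends to $1+s_0^2/50$. So by~\eqref{eq:gordon}, for a small fixed $|\kappa_0|$ and $\alpha$ close to $2$, w.h.p.
\begin{equation}\label{eq:mean}
0.9\,s_0<\bar{\bxi}\cdot\bw<1.1\,s_0\quad\text{for all }\bw\in\cA_{\kappa_0},\qquad\bar{\bxi}=\frac1P\sum_\mu\bxi^\mu .
\end{equation}

For $\alpha$ close to $2$ we also have $|\bar{\bxi}|\to\alpha^{-1/2}<1.8\,s_0$. Every solution $\bw$ therefore has $|\bu+\bw|\ge1$. Since $X\bu\ge0$, the vector $(\bu+\bw)/|\bu+\bw|$ is a solution too. Applying~\eqref{eq:mean} to it gives $|\bu+\bw|>18/11>\sqrt2$, that is, $\bu\cdot\bw>0$. By Lemma~\ref{le:see}(i), $\bu$ sees $\bw$.
\end{proof}

\end{document}
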